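\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{$A_1$ majorants on a cube: a proof by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B35, 46E30}

\begin{abstract}
Knese, McCarthy and Moen showed that three classes of functions on a
cube coincide: those with an $A_1$ majorant, those integrable to a
power greater than one, and those in $L^{p_0}_w$ for some
$w\in A_{p_0}$. We give a short proof that quotes nothing from the
theory of weights. The higher integrability on which the theorem
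depends comes from Jensen's inequality for a difference of two
monomials.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The Muckenhoupt conditions compare averages of a weight at every
location and scale, whereas membership in $L^p$ depends only on the
distribution of a function. On a cube this difference disappears once
the weight is allowed to vary. The purpose of this note is to give an
elementary reason for that.

Fix a cube $Q\subset\R^n$, and let $\M_{A_1}(Q)$ consist of the
measurable functions $f$ such that $|f|\le v$ a.e.\ for some
$v\in A_1(Q)$. (The weight classes are defined in
Section~\ref{prelim}.) The following theorem is due to Knese, McCarthy
and Moen \cite[Theorem 1.3]{KMM}.

\begin{theorem}\label{thm:main}
For every $1<p_0<\infty$,
$$\M_{A_1}(Q)=\bigcup_{p>1}L^p(Q)
=\bigcup_{w\in A_{p_0}(Q)}L^{p_0}_w(Q).$$
\end{theorem}

Their argument rests on two substantial theorems about weights. One is
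the reverse H\"older inequality \cite{Muc,CF}. The proof to which they
refer, by Hyt\"onen, P\'erez and Rela \cite{HPR}, uses a
Calder\'on--Zygmund decomposition at each height, two integrations over
level sets, and an absorption argument. The other is the theorem of
Coifman and Rochberg \cite{CR} that $(Mf)^\delta\in A_1$ for
$0<\delta<1$. It is proved by splitting $f$ into near and far parts and
combining the weak type bound for the maximal operator $M$ with
Kolmogorov's inequality. This suggests a question.

\begin{question}
Can Theorem~\ref{thm:main} be proved directly from the definitions of
the weight classes, without these decompositions?
\end{question}

We show that it can. We quote only two unweighted facts, the
Hardy--Littlewood maximal theorem and Lebesgue's differentiation
theorem, and forms of both already underlie the original proof. Beyond
these we use no stopping time, covering lemma or distribution function.
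The extensions in \cite[Theorems 1.4--1.6]{KMM} follow at once. To state
them, write $f\in\M^r_{A_1}(Q)$ when $|f|^r\in\M_{A_1}(Q)$, and
$f\in\M_{A_\infty}(Q)$ when $|f|$ lies below an $A_\infty(Q)$ weight.

\begin{theorem}\label{thm:ext}
Let $0<p_0<\infty$.
\begin{enumerate}[(i)]
\item If $0<r<p_0$, then
$\displaystyle \M^r_{A_1}(Q)=\bigcup_{p>r}L^p(Q)
=\bigcup_{w\in A_{p_0/r}(Q)}L^{p_0}_w(Q)$.
\item $\displaystyle \bigcup_{r>0}\M^r_{A_1}(Q)=\bigcup_{p>0}L^p(Q)
=\bigcup_{w\in A_\infty(Q)}L^{p_0}_w(Q)$.
\item $\M_{A_\infty}(Q)=\M_{A_1}(Q)$.
\end{enumerate}
\end{theorem}

The main step is the higher integrability of an $A_q$ weight,
Lemma~\ref{lem:key}. We obtain it from the concavity, on suitable
rectangles, of
\begin{equation}\label{eqn:B}
B(x,y)=2x^s-x^{-1}y^{-(q-1)(s+1)}.
\end{equation}
When $s=1$ this is a linear function minus a strictly convex one. The
$A_q$ condition keeps the averages of the weight in a region where the
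concavity survives a small increase in $s$.

Iterating Jensen's inequality over subcubes is the Bellman function
method, and its use for reverse H\"older inequalities is not new. It
appears in Nazarov, Treil and Volberg \cite{NTV}. Vasyunin \cite{Vas}
found the extremal function on an interval, and Beznosova and Reznikov
\cite{BR} applied that function to rectangles in $\R^n$. Vasyunin's
function is defined implicitly, through the roots of an auxiliary
equation, and is used with a lemma that selects where to split each
interval. Theorem~\ref{thm:main} needs no sharp constants, so we can use
\eqref{eqn:B}, whose concavity is checked in two lines, and plain
bisection in every dimension. Enlarging the region of concavity to
permit bisection is also a known device; see, for instance, \cite{BO}.
We have not met the function \eqref{eqn:B} elsewhere, but we have not
compared it with the one in \cite{NTV} and claim no priority for it.

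In place of the Coifman--Rochberg theorem we use the series of Rubio de
Francia \cite{Rub}, which \cite{KMM} employs for its results on $\R^n$.
(Those results are not treated here.) The choice of weight in the second
containment below and the use of H\"older's inequality in the third are
taken from \cite{KMM}.

Section~\ref{prelim} fixes notation and states the two quoted facts.
Section~\ref{local} contains all the proofs, and
Section~\ref{questions} raises a question about the exponent.

\section{Preliminaries}\label{prelim}

Cubes have sides parallel to the axes, and $p'=p/(p-1)$. For a cube
$R\subset Q$ put
$$\av{g}{R}=\frac1{|R|}\int_R g,\qquad\text{and let}\qquad
Mg(z)=\sup_{z\in R\subset Q}\av{|g|}{R}.$$
A weight is an integrable function on $Q$ that is positive a.e., and
$f\in L^p_w(Q)$ means $\int_Q|f|^pw<\infty$. For $1<p<\infty$, a weight
$w$ is in $A_p(Q)$ if
$$[w]_p=\sup_{R\subset Q}\,\av{w}{R}\,\av{w^{1-p'}}{R}^{\,p-1}<\infty.$$
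Raising this to the power $p'-1$ shows that $w^{1-p'}$ is then in
$A_{p'}(Q)$. A weight $v$ is in $A_1(Q)$ if $Mv\le Cv$ a.e.\ for some
constant $C$. In that case, for each cube $R\subset Q$,
\begin{equation}\label{eqn:A1}
v^{-1}\le C\av{v}{R}^{-1}\quad\text{a.e.\ on }R.
\end{equation}
In particular $A_1(Q)\subset A_2(Q)$, so the class
$A_\infty(Q)=\bigcup_{p\ge1}A_p(Q)$ is also the union over $p>1$.

Let $\D_j$ be the family of $2^{nj}$ cubes obtained from $Q$ by $j$
successive bisections of all sides. The two facts we quote can be found
in \cite[Chapter 2]{Duo}.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}[(i)]
\item {\rm(Hardy--Littlewood)} For $1<p<\infty$ there is a constant
$C_p$ such that $\|Mg\|_{L^p(Q)}\le C_p\|g\|_{L^p(Q)}$ for all
$g\in L^p(Q)$.
\item {\rm(Lebesgue)} If $g\in L^1(Q)$, then
$\sum_{R\in\D_j}\av{g}{R}\chi_R\to g$ a.e.\ as $j\to\infty$.
\end{enumerate}
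\end{theorem}

\section{The local case}\label{local}

\begin{lemma}\label{lem:key}
If $1<q<\infty$ and $u\in A_q(Q)$, then $u\in L^s(Q)$ for some $s>1$.
\end{lemma}

\begin{proof}
Put $L=2^{nq}[u]_q$ and take $s>1$ so close to $1$ that
\begin{equation}\label{eqn:s}
2s(s-1)\le L^{-s-1}.
\end{equation}
For $x,y>0$, the function \eqref{eqn:B} is $B=2x^s-G$, where
$$G(x,y)=x^{-1}y^{-(q-1)(s+1)}=x^s\,(xy^{q-1})^{-s-1}.$$

We claim that $B$ is concave on every rectangle $(0,X]\times(0,Y]$ with
$XY^{q-1}\le L$. Differentiating twice in a direction $(h,k)$ gives
$$\frac{G''}{G}\ge(\log G)''
=\frac{h^2}{x^2}+(q-1)(s+1)\frac{k^2}{y^2}\ge\frac{h^2}{x^2}.$$
On the rectangle $G\ge L^{-s-1}x^s$, so \eqref{eqn:s} yields the claim:
$$B''\le\big(2s(s-1)x^s-G\big)\frac{h^2}{x^2}\le0.$$

For a cube $R\subset Q$ let
$P_R=(x_R,y_R)=(\av{u}{R},\av{u^{1-q'}}{R})$. By H\"older's inequality
and the $A_q$ condition,
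\begin{equation}\label{eqn:range}
1\le x_Ry_R^{q-1}\le[u]_q.
\end{equation}
Bisect $R$ into $2^n$ cubes $S$. The points $P_S$ have positive
coordinates and mean $P_R$, so they lie in
$(0,2^nx_R]\times(0,2^ny_R]$. The upper bound in \eqref{eqn:range} shows
that the claim applies to this rectangle, and Jensen's inequality gives
$$\sum_S|S|\,B(P_S)\le|R|\,B(P_R).$$
The lower bound in \eqref{eqn:range} shows that $B(P_R)\ge x_R^s$.
Hence, iterating from $Q$, we have for every $j$
$$\sum_{R\in\D_j}|R|\,\av{u}{R}^s\le\sum_{R\in\D_j}|R|\,B(P_R)
\le|Q|\,B(P_Q)\le2|Q|\,\av{u}{Q}^s.$$
By Theorem~\ref{thm:classical}(ii) and Fatou's lemma,
$\av{u^s}{Q}\le2\av{u}{Q}^s<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify in turn the three containments in
$$\bigcup_{p>1}L^p(Q)\subset\M_{A_1}(Q)
\subset\bigcup_{w\in A_{p_0}(Q)}L^{p_0}_w(Q)
\subset\bigcup_{p>1}L^p(Q).$$

\begin{itemize}
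\item Let $f\in L^p(Q)$ with $1<p<\infty$. Put $g=1+|f|$ and
$$v=\sum_{j=0}^\infty(2C_p)^{-j}M^jg,$$
where $M^j$ is the $j$th iterate of $M$ and $M^0g=g$. Then $v\ge1+|f|$,
and $\|v\|_{L^p(Q)}\le2\|g\|_{L^p(Q)}$ by
Theorem~\ref{thm:classical}(i), so $v$ is a weight. Averaging term by
term gives $Mv\le\sum_j(2C_p)^{-j}M^{j+1}g\le2C_pv$. Thus $v$ is an
$A_1$ majorant of $f$.

\smallskip
\item Let $|f|\le v\in A_1(Q)$ and put $w=v^{1-p_0}$, so that
$w^{1-p_0'}=v$. Raising \eqref{eqn:A1} to the power $p_0-1$ and
averaging, we get $\av{w}{R}\av{v}{R}^{p_0-1}\le C^{p_0-1}$ for every
cube $R\subset Q$. So $w\in A_{p_0}(Q)$, and
$|f|^{p_0}w\le v\in L^1(Q)$.

\smallskip
\item Let $f\in L^{p_0}_w(Q)$ with $w\in A_{p_0}(Q)$. The weight
$u=w^{1-p_0'}$ is in $A_{p_0'}(Q)$, hence in $L^s(Q)$ for some $s>1$ by
Lemma~\ref{lem:key}. In the product
$$f=\big(fw^{1/p_0}\big)\cdot u^{1/p_0'}$$
the first factor is in $L^{p_0}(Q)$ and the second is in
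$L^{sp_0'}(Q)$. By H\"older's inequality $f\in L^p(Q)$, where
$\frac1p=\frac1{p_0}+\frac1{sp_0'}<1$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Part (i) is Theorem~\ref{thm:main} for the function $|f|^r$ and the
exponent $p_0/r$. Its first equality does not involve $p_0$, so it holds
for all $r>0$. Taking the union of that equality over $r>0$, and of the
second over $0<r<p_0$, gives (ii). For (iii), if
$|f|\le u\in A_\infty(Q)$, then $f\in L^s(Q)$ for some $s>1$ by
Lemma~\ref{lem:key}, and so $f\in\M_{A_1}(Q)$. The converse holds
because $A_1(Q)\subset A_\infty(Q)$.
\end{proof}

\begin{remark}
Any proof of Theorem~\ref{thm:main} also proves Lemma~\ref{lem:key}.
Indeed, if $u\in A_q(Q)$, then $w=u^{1-q'}\in A_{q'}(Q)$ and
$u^{q'}w=u$ is integrable. Thus $u\in L^{q'}_w(Q)$, and the theorem
places $u$ in $L^s(Q)$ for some $s>1$.
\end{remark}

\section{Questions}\label{questions}

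The exponent in \eqref{eqn:s} depends only on $n$, $q$ and $[u]_q$, and
the iteration may be started from any cube $R\subset Q$. The proof of
Lemma~\ref{lem:key} therefore gives the full reverse H\"older inequality
$\av{u^s}{R}\le2\av{u}{R}^s$. It does so with $s-1$ of order
$[u]_q^{-2}$, whereas \cite{HPR} reaches order $[u]_q^{-1}$. The loss has
no effect on Theorems~\ref{thm:main} and~\ref{thm:ext}, but it prompts a
last question.

\begin{question}
Is there a function whose concavity is as easy to check as that of
\eqref{eqn:B} and which gives $s-1$ of order $[u]_q^{-1}$?
\end{question}

\end{document}
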